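\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Power laws from a fluctuating sample size: the sharp error in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymptotically normal statistic, computed from a negative binomial number of data, has a Student ($q$-Gaussian) limit. We determine the accuracy of this limit over all convex subsets of $\R^d$. For the mean of isotropic vectors of norm at most $B$, with expected sample size $m$, the worst-case error has exact order $\min\{1,B\sqrt{\log(ed)/m}\}$ when the limit has more than one degree of freedom. We also find the exact order in the remaining cases. With a fixed sample size the corresponding order is $\min\{1,B\sqrt{d/m}\}$. Thus, when $B$ is of order $\sqrt d$, fluctuations lower the number of data required from $d^2$ to $d\log d$. The upper bound follows from a transfer theorem for general statistics and sample sizes, which also extends the Bening--Korolev criterion to growing dimension.
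\end{abstract}
\maketitle

\section{Estimation in a fluctuating context of high dimension}

Bening and Korolev \cite{BK} found the condition on a random sample size under which an asymptotically normal statistic acquires a Student limit. Vignat and Plastino \cite{VP} stated it in $\R^d$, derived a central limit theorem for random sample means, and proposed it as an origin of power laws. These are limit statements in fixed dimension, as are the more general criteria of \cite{KZ}. Rates and expansions are known for scalar statistics \cite{GZK,BG,CU}. They come from conditioning on the sample size and inserting a normal approximation for each fixed size.

In high dimension the limits of that method are now known. Following Bentkus \cite{Be} and Ling \cite{Li}, Zhilova \cite{Zh} proved that for $n$ i.i.d.\ centered isotropic vectors of norm at most $B$, the error of the normal approximation over convex sets is at most $C\min\{1,B\sqrt{d/n}\}$. She also proved that this order is attained. Conditioning can therefore give no better than $B\sqrt{d/m}$ for a random size of mean $m$. We show that the true order is $B\sqrt{\log(ed)/m}$ (Theorem~\ref{t4}). The random size averages over dilations of the test set, and a single convex set cannot be bad for many dilations.

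We use the following notation.
\begin{itemize}
\item $G,Z,Z_1,Z_2$ are independent standard Gaussian vectors in $\R^d$, independent of the data, and $L=1+\log d$. The scalar normal density and distribution function are $\varphi$ and $\Phi$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Constants $c,C$ are absolute, and $c_r,C_r$ depend only on $r$.
\item $V$ is an independent Gamma variable with shape and rate $r>0$. Then $G/\sqrt V$ has the Student law with $2r$ degrees of freedom, which is the $q$-Gaussian with $q=1+2/(2r+d)$. The range of $q$ treated in \cite{VP} corresponds to $r>1$.
\item $\Delta(X,Y)=\sup_K|\PP(X\in K)-\PP(Y\in K)|$, where $K$ runs over convex Borel sets. By inner regularity, closed convex sets suffice.
\end{itemize}

Asymptotic normality needs a quantitative form when $d$ varies. For $0<\delta\le1$, call a random vector \textbf{$\delta$-linear} if it has the law of $W+R$, where $W=\sum_i\xi_i$ is a finite sum of independent centered vectors,
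\begin{equation}\label{lin}
|\xi_i|\le\delta/\sqrt L,\qquad \|\operatorname{Cov}W-I\|\le\delta,
\end{equation}
and $\PP(|R|>\delta)\le\delta$. The remainder $R$ may depend on the $\xi_i$. Every random vector is $1$-linear, and the property weakens as $\delta$ grows.

Let $T_n\in\R^d$ be a centered and standardized statistic based on $n$ data, with $T_0=0$. Suppose that $\sqrt n\,T_n$ is $\delta_n$-linear, where $1=\delta_0\ge\delta_1\ge\cdots$. The sample size $N$ is a nonnegative integer variable independent of $(T_n)$.

\begin{theorem}\label{t1}
Let $m>0$ and $I_j=\{2^j,\dots,2^{j+1}-1\}$. Put
\[
\kappa=\sup_x|\PP(N\le mx)-\PP(V\le x)|,\qquad
\pi_j=\max_{n\in I_j}\PP\big(n\le N\le(1+\delta_{2^j})n\big).
\]
For every set $J$ of nonnegative integers,
\[
\Delta\big(\sqrt m\,T_N,\,G/\sqrt V\big)\le2\kappa+\PP\Big(N\notin\bigcup_{j\in J}I_j\Big)+C\sum_{j\in J}\pi_j .
\]
\end{theorem}

The proof is in Section~\ref{s2}. A first consequence is a necessary and sufficient condition.

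\begin{theorem}\label{t2}
Fix $r$ and let $d$, $(T_n)$, $(\delta_n)$, $N$ and $m$ vary along a sequence, with $\delta_N\to0$ in probability. Then $\Delta(\sqrt m\,T_N,G/\sqrt V)\to0$ if and only if $N/m\to V$ in law.
\end{theorem}

\pf Suppose $N/m\to V$, so that $\kappa\to0$. Fix $a>1$ and let $J$ index the blocks that meet $[m/a,am]$. Their number is bounded in terms of $a$. Since $\PP(N\le m/(2a))$ stays away from zero, $\delta_{\lfloor m/(2a)\rfloor}\to0$. Hence $\max_{j\in J}\pi_j\to0$. Apply Theorem~\ref{t1} and then let $a\to\infty$.

Conversely, by the scalar Berry--Esseen theorem, the first coordinate of $\sqrt n\,T_n$ is within $C\delta_n$ of $G_1$ in Kolmogorov distance. Also $\PP(N=0)\to0$. Hence $G_1\sqrt{m/N}\to G_1/\sqrt V$ in law, that is, $\E e^{-s^2m/(2N)}\to\E e^{-s^2/(2V)}$ for all $s$. The continuity theorem for Laplace transforms gives $N/m\to V$. \eop

In fixed dimension every asymptotically normal statistic admits $\delta_n\to0$: use Strassen's theorem to couple it with a normalized sum of independent signs in each coordinate. Since the converse above uses only one coordinate, Theorem~\ref{t2} contains the criterion of \cite{BK,VP}.

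\section{Averaging over the scale}\label{s2}

Fix a finite family $\mathcal W$ of sums satisfying (\ref{lin}) with the same $\delta$. For bounded $f$ and $v\ge0$ put
\[
e_f(v)=\max_{W\in\mathcal W}|\E f(\sqrt v\,W)-\E f(\sqrt v\,G)|,\qquad D=\sup_K\int_1^2e_K(v)\,dv\le1,
\]
where $e_K=e_{\one_K}$ and $K$ runs over closed convex sets.

\begin{proposition}\label{p1}
$D\le C\delta$.
\end{proposition}

In the proof we may assume that $\delta$ is smaller than any given absolute constant. Call $f$ a \emph{mixture of weight $a$} if, up to an additive constant, it is an integral of indicators of closed convex sets against a signed measure of total variation at most $a$. Gaussian convolution preserves this property. Rescaling $K$ gives $\int_s^{2s}e_K\le sD$. Summing over $s=2,1,\frac12,\dots$ yields
\begin{equation}\label{mix}
\int_0^4e_f(v)\,dv\le4aD\qquad\text{for a mixture $f$ of weight $a$.}
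\end{equation}

Several ingredients have earlier sources. The relation between Gaussian surface area and dilation appears in \cite{Na,NP}, and shell bounds based on convexity of the distance function appear in \cite{CF,IG}. Cancelling third-order terms by exchangeability, after Gaussian smoothing, follows \cite{Bo,FK}. Bounding an error by a fraction of itself is classical \cite{Go}. The new step is to combine Lemmas~\ref{l2} and~\ref{l3} so that the whole interpolation error is dominated by a derivative with respect to the scale. That derivative telescopes.

\subsection{Gaussian shells}

Let $\mu(A)=\int_1^4\PP(\sqrt w\,G\in A)\,dw$. For closed convex $K$ and $0<\ell\le1$, define the closed convex sets
\[
K^{\rm out}=\bigcup_{1\le\lambda\le1+\ell}\lambda K,\qquad K^{\rm in}=\bigcap_{1\le\lambda\le1+\ell}\lambda K .
\]
For $K\ne\emptyset,\R^d$, let $\rho_K$ be the signed distance to $\partial K$, positive outside $K$. It is convex and $1$-Lipschitz, with $|\nabla\rho_K|=1$ almost everywhere. Put $K(s)=\{\rho_K\le s\}$, and $K(s)=K$ in the two trivial cases. We shall often use that, for every $x$,
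\begin{equation}\label{ray}
\{w>0:\sqrt w\,x\in K\}\ \text{is an interval.}
\end{equation}

\begin{lemma}\label{l1}
(a) $\mu(K^{\rm out}\setminus K^{\rm in})\le C\ell$.

(b) For $s\in\R$ and $\eta>0$,
$\ \mu(s<\rho_K\le s+\eta)\le C\eta\sup_{1\le w\le4}\PP\big(\rho_K(\sqrt w\,G)\le s+\eta+1\big)$.

(c) If $u(x)=\PP(x+\sigma Z\in K)$ and $0<\sigma\le1$, then $\int|u-\one_K|\,d\mu\le C\sigma$.
\end{lemma}

\pf (a) If $\sqrt w\,x\in K^{\rm out}\setminus K^{\rm in}$, then $[w/(1+\ell)^2,w]$ contains an endpoint of the interval (\ref{ray}). Such $w\le4$ form a set of length at most $24\ell$.

(b) By subdivision we may take $\eta\le1$. Let $\chi$ be the tent function supported on $[s,s+\eta+1]$ with $\chi(s+\eta)=1$. Let $\Psi(y)=\int_{-\infty}^y\chi$, so that $0\le\Psi\le1$. For smooth convex $\rho$ we have $\tr\nabla^2\Psi(\rho)\ge\chi'(\rho)|\nabla\rho|^2$. Apply the heat equation to mollifications of $\rho=\rho_K$, whose level sets are null, and pass to the limit:
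\[
\int\chi'(\rho)\,d\mu\le2\E\Psi(\rho(2G))-2\E\Psi(\rho(G))\le2\PP(\rho(G)\le s+\eta+1).
\]
The left side is $\eta^{-1}\mu(s<\rho\le s+\eta)-\mu(s+\eta<\rho\le s+\eta+1)$, which gives the claim.

(c) Write $|u-\one_K|=2u\one_{K^c}+(\one_K-u)$. Outside $K$, a separating half-space gives $u\le\Phi(-\rho_K/\sigma)$. By (b), the first term has integral at most $C\sigma$. The second has integral
$\int_1^4[\PP(\sqrt w\,G\in K)-\PP(\sqrt{w+\sigma^2}\,G\in K)]\,dw\le\sigma^2$. \eop

\subsection{A Stein kernel}

Let $p=2\lceil L\rceil$, so that $2\le p\le4L$ and $d^{1/p}\le\sqrt e$. For a random matrix put $\|A\|_s=(\E\|A\|^s)^{1/s}$, and write $\langle A,A'\rangle=\tr AA'$.

\begin{lemma}\label{l2}
Let $W\in\mathcal W$, $0<w\le4$, $\sigma\ge8\delta$ and $Y=\sqrt w\,W+\sigma Z$. There is a random symmetric matrix $\tau$ such that
\begin{equation}\label{stein}
\partial_w\E f(Y)=\tfrac12\E\langle\tau,\nabla^2f(Y)\rangle
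\end{equation}
for all smooth $f$ with bounded first and second derivatives. With $\bar\tau=\E[\tau\mid Z]$,
\[
\bar\tau\succeq I/2,\qquad\|\bar\tau-I\|_p\le C(\delta+\delta^2/\sigma^2),\qquad\|\tau-\bar\tau\|_p\le C\delta .
\]
\end{lemma}

\pf Take independent copies $\xi_i'$ and put $\zeta_i=\xi_i'-\xi_i$, $A_i=\zeta_i\zeta_i^t/2$ and $a_i=\sqrt w\,\zeta_i/\sigma$. Then $\sum\E A_i=\operatorname{Cov}W$ and $p|a_i|^2\le64\delta^2/\sigma^2\le1$. Exchanging $\xi_i$ and $\xi_i'$ gives
\[
\E\,\xi_i\cdot\nabla f(Y)=\tfrac12\E\,\zeta_i\cdot\big(\nabla f(Y+\sqrt w\,\zeta_i)-\nabla f(Y)\big)
=\sqrt w\int_0^1\E\langle A_i,\nabla^2f(Y+\theta\sigma a_i)\rangle\,d\theta .
\]
Absorb the shift into $Z$, using $\E g(Z+a)=\E g(Z)e^{a\cdot Z-|a|^2/2}$. This proves (\ref{stein}) with
\[
\tau=\sum_i\gamma_iA_i,\qquad\gamma_i=\int_0^1e^{\theta a_i\cdot Z-\theta^2|a_i|^2/2}\,d\theta .
\]
For fixed $a_i$, the $L^p$ norm of $\gamma_i$ is at most $\sqrt e$.

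We need a form of Jensen's inequality. Let $\nu$ be a measure with positive semidefinite matrix values and total mass $S$. Suppose $\E|g(y,Z)|^s\le b^s$ for every $y$, where $s\ge1$. Testing against an extremal unit vector gives $\|\int g\,d\nu\|^s\le\|S\|^{s-1}\int|g|^s\,d(\tr\nu)$. Hence
\begin{equation}\label{jen}
\E\Big\|\int g(y,Z)\,\nu(dy)\Big\|^s\le d\,b^s\|S\|^s .
\end{equation}

The law of $\zeta_i$ is symmetric. In computing $\bar\tau$ we may therefore replace $\gamma_i$ by
$\tilde\gamma_i=\int_0^1\cosh(\theta a_i\cdot Z)e^{-\theta^2|a_i|^2/2}d\theta\ge e^{-1/4}$.
This gives $\bar\tau\succeq I/2$. Moreover,
\[
|\tilde\gamma_i-1|\le|a_i|^2+(a_i\cdot Z)^2e^{|a_i\cdot Z|}.
\]
For fixed $a_i$, Cauchy--Schwarz bounds the $L^p$ norm of the right side by $Cp|a_i|^2\le C\delta^2/\sigma^2$. Now (\ref{jen}) gives $\|\bar\tau-\operatorname{Cov}W\|_p\le C\delta^2/\sigma^2$, and the second estimate follows.

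The noncommutative Khintchine inequality \cite{Bu} states that
$\E\tr(\sum\pm H_i)^p\le p^{p/2}\tr(\sum H_i^2)^{p/2}$
for symmetric matrices $H_i$, independent signs and even $p$. By symmetrization, independent random symmetric matrices satisfy
\begin{equation}\label{kh}
\Big\|\sum(H_i-\E H_i)\Big\|_p\le C\sqrt p\,\Big\|\sum H_i^2\Big\|_{p/2}^{1/2}.
\end{equation}
Note that $A_i^2\preceq(2\delta^2/L)A_i$. As in \cite{Ru}, (\ref{kh}) shows that $x=\|\sum A_i\|_p$ satisfies $x\le2+C\delta\sqrt x$, so $x\le C$. Apply (\ref{kh}) to $\gamma_iA_i$ conditionally on $Z$. Then apply (\ref{jen}) with $s=p/2$ conditionally on the $\zeta_i$. The result is
\[
\|\tau-\bar\tau\|_p\le C\delta\,\Big\|\sum\gamma_i^2A_i\Big\|_{p/2}^{1/2}\le C\delta\sqrt x\le C\delta .
\]
\eop

\subsection{A function that dominates the Hessian}

\begin{lemma}\label{l3}
Let $K\ne\R^d$ be closed and convex with nonempty interior. Let $0<\sigma\le1$ and $\bar u(x)=\PP(x+\sqrt2\sigma Z\in K)$. There is a smooth mixture $F$ of weight $2$, with $0\le F\le2$ and $|\nabla F|\le1$, whose Hessian can be written as $\nabla^2F=M-A$ with $M,A\succeq0$ and $\tr A\le1$. The function $Q=\tr M$ satisfies
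\begin{equation}\label{dom}
Q\le2\sqrt d/\sigma,\qquad|\langle S,\nabla^2\bar u\rangle|\le C\sigma^{-1}\|S\|\,Q\quad\text{for all symmetric }S.
\end{equation}
\end{lemma}

\pf Put $u(x)=\PP(x+\sigma Z\in K)$ and $g=-\sigma\Phi^{-1}(u)$. Ehrhard's inequality \cite{Eh} says that $\Phi^{-1}$ of the standard Gaussian measure is concave under Minkowski averages of convex sets. Applied to translates of $K$, it shows that $g$ is convex. For a unit vector $e$,
\[
\sigma\,e\cdot\nabla u=\E(e\cdot Z)\one_K(x+\sigma Z)\le\varphi(\Phi^{-1}(u)),
\]
because a half-space maximizes this expectation among events of given probability. Thus $|\nabla g|\le1$. With $y=g/\sigma$,
\[
\sigma\nabla^2u=-\varphi(y)\nabla^2g+\sigma^{-1}y\varphi(y)\,\nabla g\nabla g^t .
\]

Let $l(s)=1/(1+e^{-s})$ and $\chi(s)=l(s/\sigma)\,l(-s)$. Then $\int\chi\le\sigma+1\le2$. Also $\chi'=\chi_+-\chi_-$, where
\[
\chi_+(s)=\sigma^{-1}l'(s/\sigma)\,l(-s),\qquad0\le\chi_-(s)=l(s/\sigma)\,l'(-s)\le\tfrac14 .
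\]
The function $F_0=\int\chi(s)\one_{\{g>s\}}\,ds$ is a $1$-Lipschitz mixture of weight $2$. Its Hessian is $M_0-A_0$, with
\[
M_0=\chi(g)\nabla^2g+\chi_+(g)\nabla g\nabla g^t,\qquad A_0=\chi_-(g)\nabla g\nabla g^t .
\]
Since $|g|\le|y|$, both $\chi(g)$ and $\sigma\chi_+(g)$ are at least $e^{-2|y|}/8$. Therefore $\pm\sigma\nabla^2u\preceq CM_0$.

Define $F,M,A$ by convolving $F_0,M_0,A_0$ with the law of $\sigma Z$. Here $M_0$ is integrable, by integration by parts with cutoffs, because $M_0\succeq0$ and $\nabla F_0$ and $A_0$ are bounded. We have
$\tr\nabla^2F(x)=\sigma^{-1}\E Z\cdot\nabla F_0(x+\sigma Z)\le\sqrt d/\sigma$,
which bounds $Q$. Finally $\pm\sigma\nabla^2\bar u\preceq CM$. So the absolute values of the eigenvalues of $\nabla^2\bar u$ sum to at most $CQ/\sigma$. \eop

\subsection{Interpolation}

Set $\sigma_0=16\delta$. For closed convex $K$ let $u_K(x)=\PP(x+\sigma_0Z\in K)$.

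\begin{lemma}\label{l4}
There is an absolute constant $C_1$ such that, for $0<\ell\le1$,
\[
\int_1^2\max_{W\in\mathcal W}\frac1\ell\int_v^{v+\ell}\big|\E u_K(\sqrt w\,W)-\E u_K(\sqrt w\,G)\big|\,dw\,dv\le C_1\delta\,(1+D/\ell).
\]
\end{lemma}

\pf If $K=\R^d$ or $K$ has empty interior, $u_K$ is constant. Otherwise fix $W$ and $w\in[1,3]$. For $0\le t\le w$ put
\[
H(t)=\PP\big(\sqrt{w-t}\,W+\sqrt{\sigma_0^2+t}\,Z\in K\big).
\]
The difference to be estimated is $H(0)-H(w)$. Define $\sigma\in[8\delta,1]$ by $4\sigma^2=\sigma_0^2+t$, and write $x=w-t$. Take $\bar u,F,M,A,Q$ from Lemma~\ref{l3}. They depend on $t$ and $K$, but not on $w$ or $W$.

\emph{Step 1: $Q$ is controlled by a scale derivative.} For $z\in\R^d$ let $Y_z=\sqrt x\,W+\sigma Z+z$ and $\bar Q(z)=\E Q(Y_z)$. For a nonnegative variable $X\le b$, H\"older's inequality gives
\begin{equation}\label{hol}
\E\,\|S\|X\le\|S\|_p\,b^{1/p}(\E X)^{1-1/p}\le\|S\|_p\,b^{1/p}(1+\E X).
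\end{equation}
By (\ref{dom}), $(\sup Q)^{1/p}\le C\sigma^{-1/2}$. Lemma~\ref{l2}, applied to a translate of $F$, now gives
\[
2\partial_x\E F(Y_z)=\E\langle\tau,M-A\rangle\ge\tfrac12\bar Q(z)-C\delta\sigma^{-1/2}(1+\bar Q(z))-C .
\]
Since $\delta\sigma^{-1/2}\le\sqrt\delta$ is small,
\begin{equation}\label{key}
\bar Q(z)\le C+8\,\partial_x\E F(Y_z).
\end{equation}
This also yields $\sup_z\bar Q(z)\le C\sqrt d$. Indeed, if $x\ge1/2$, then $|\partial_x\E F(Y_z)|\le\E|W|/(2\sqrt x)\le\sqrt d$. If $x<1/2$, then $t>1/2$, so $\sigma>1/3$ and $Q\le6\sqrt d$.

\emph{Step 2: the derivative of $H$.} Let $Y=\sqrt x\,W+\sigma Z_1+\sigma Z_2$, so that $H(t)=\E\bar u(Y)$. Use the heat equation, and Lemma~\ref{l2} with $Z_1$ in the role of $Z$ and $Z_2$ held fixed. This gives
$H'(t)=\frac12\E\langle I-\tau,\nabla^2\bar u(Y)\rangle$.
The matrix $\bar\tau$ depends on $Z_1$ only. By (\ref{dom}) and (\ref{hol}),
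\begin{align*}
|H'(t)|&\le C\sigma^{-1}\big(\E\|\bar\tau-I\|\bar Q(\sigma Z_1)+\E\|\tau-\bar\tau\|Q(Y)\big)\\
&\le C\sigma^{-1}\big(\delta+\delta^2\sigma^{-2}+\delta\sigma^{-1/2}\big)\big(1+\E Q(Y)\big).
\end{align*}
Let $f_t$ be the convolution of $F$ with the law of $\sqrt2\sigma Z$, and put $J_t(x)=\E f_t(\sqrt{x_+}\,W)$. Averaging (\ref{key}) over $z=\sigma Z_1$ gives
\[
|H'(t)|\le\omega(t)\big(C+J_t'(w-t)\big),\qquad\omega(t)=C(\delta\sigma^{-3/2}+\delta^2\sigma^{-3}).
\]
Since $dt=8\sigma\,d\sigma$ and $\sigma\ge8\delta$, we have $\int_0^3\omega\le C\delta$.

\emph{Step 3: telescoping.} Integrate in $t$ and average over $w\in[v,v+\ell]$. The average of $|H(0)-H(w)|$ is at most
\[
\int_0^3\omega(t)\Big(C+\frac{J_t(v+\ell-t)-J_t(v-t)}{\ell}\Big)dt .
\]
Replacing $W$ by $G$ in $J_t$ changes the numerator by at most $e_{f_t}(v+\ell-t)+e_{f_t}(v-t)$, where $e_{f_t}=0$ at negative arguments. The resulting bound does not depend on $W$. Integrate it over $v\in[1,2]$. The Gaussian numerator telescopes to at most $2\ell$, because $0\le f_t\le2$. By (\ref{mix}) the two errors contribute at most $16D$. \eop

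\subsection{Removing the smoothing}

\noindent\emph{Proof of Proposition~\ref{p1}.} Let $K\ne\emptyset,\R^d$, $\alpha=1/64$ and $\ell=8C_1\delta$. We first construct closed convex sets $K^\pm$ such that
\begin{equation}\label{pm}
u_{K^+}\ge1-\alpha\ \text{on }K^{\rm out},\qquad u_{K^-}\le\alpha\ \text{off }K^{\rm in},\qquad\mu(K^+\setminus K^-)\le C\delta .
\end{equation}
Take $K^-=K^{\rm in}(-3\sigma_0)$. The second condition holds since $\Phi(-3)<\alpha$. Lemma~\ref{l1}(a,b) gives $\mu(K^{\rm out}\setminus K^-)\le C\delta$.

For $K^+$, let $\rho=\operatorname{dist}(\cdot,K^{\rm out})$, $b=\E\rho(Z)$ and $\eta=\sigma_0(b+8)$. Put $K_1=\{\rho\le\eta\}$ and $K^+=(1+\sigma_0)K_1$. The Gaussian Poincar\'e inequality gives $\operatorname{Var}\rho(Z)\le1$, so $\rho(Z)\le b+8$ with probability at least $1-\alpha$. On this event, for $x\in K^{\rm out}$, convexity gives
\[
\rho\Big(\frac{x+\sigma_0Z}{1+\sigma_0}\Big)\le\sigma_0\rho(Z)\le\eta .
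\]
This is the first condition in (\ref{pm}).

Lemma~\ref{l1}(a) gives $\mu(K^+\setminus K_1)\le C\sigma_0$. If $b\le10$, Lemma~\ref{l1}(b) gives $\mu(K_1\setminus K^{\rm out})\le C\sigma_0$. If $b>10$, then $\eta+1\le b/2$. For $1\le w\le4$, the variable $\rho(\sqrt w\,G)$ has mean at least $b$, by Jensen's inequality, and variance at most $4$. Lemma~\ref{l1}(b) and Chebyshev's inequality then give $\mu(K_1\setminus K^{\rm out})\le C\eta/b^2\le C\sigma_0$. This proves (\ref{pm}).

Now set
\[
h_+(y)=\min\{1,y/(1-\alpha)\},\qquad h_-(y)=(y-\alpha)_+/(1-\alpha),\qquad f_\pm=h_\pm(u_{K^\pm}).
\]
By (\ref{pm}), $f_-(\lambda x)\le\one_K(x)\le f_+(\lambda x)$ for $1\le\lambda\le1+\ell$. The functions $h_\pm$ are $2$-Lipschitz and fix $0$ and $1$. Hence Lemma~\ref{l1}(c) and (\ref{pm}) give $\int(f_+-f_-)\,d\mu\le C\delta$. The functions $h_\pm(y)-y$ have total variation $2\alpha$ on $[0,1]$, and $u_{K^\pm}$ has closed convex superlevel sets. So $g_\pm=f_\pm-u_{K^\pm}$ is a mixture of weight $2\alpha$.

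For $1\le v\le2$ and $v\le w\le v+\ell$, take $\lambda=\sqrt{w/v}$. Then
\begin{align*}
|\PP(\sqrt v\,W\in K)-\PP(\sqrt v\,G\in K)|\le{}&\sum_\pm\Big(\big|\E u_{K^\pm}(\sqrt w\,W)-\E u_{K^\pm}(\sqrt w\,G)\big|+e_{g_\pm}(w)\Big)\\
&+\E(f_+-f_-)(\sqrt w\,G).
\end{align*}
Average over $w$, maximize over $W$, integrate over $v$, and take the supremum over $K$. Lemma~\ref{l4} and (\ref{mix}) give
\[
D\le2C_1\delta(1+D/\ell)+16\alpha D+C\delta=D/2+(2C_1+C)\delta .
\]
\eop

\noindent\emph{Proof of Theorem~\ref{t1}.} Let $K$ be closed and convex. By (\ref{ray}), conditionally on $G$,
\[
\big|\PP(N\ge1,\ G\sqrt{m/N}\in K)-\PP(G/\sqrt V\in K)\big|\le2\kappa .
\]
It remains to show, for each $j$, that $\sum_{n\in I_j}\PP(N=n)E_n\le C\pi_j$, where
$E_n=|\PP(\sqrt m\,T_n\in K)-\PP(G\sqrt{m/n}\in K)|$.

Put $\delta=\delta_{2^j}$. For $n\in I_j$ write $\sqrt n\,T_n=W_n+R_n$ in law, and let $\mathcal W=\{W_n:n\in I_j\}$. After rescaling $K$ we may assume $m=2^{j+1}$. Then $v_n=m/n$ lies in $(1,2]$. Take $\ell=\delta$, $K^\sharp=K^{\rm out}(2\delta)$ and $K^\flat=K^{\rm in}(-2\delta)$. For $v_n\le w\le v_n+\delta$ and $|R_n|\le\delta$,
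\[
\sqrt w\,W_n\in K^\flat\ \Longrightarrow\ \sqrt{v_n}(W_n+R_n)\in K\ \Longrightarrow\ \sqrt w\,W_n\in K^\sharp .
\]
The same implications hold for $G$ without a remainder. Hence
\[
E_n\le\Theta(w):=\delta+e_{K^\sharp}(w)+e_{K^\flat}(w)+\PP(\sqrt w\,G\in K^\sharp\setminus K^\flat).
\]
Proposition~\ref{p1}, (\ref{mix}) and Lemma~\ref{l1} give $\int_1^3\Theta\le C\delta$. Averaging over $w\in[v_n,v_n+\delta]$, we obtain
\[
\sum_{n\in I_j}\PP(N=n)E_n\le\frac1\delta\int_1^3\Theta(w)\,\PP(N\in I_j,\ w-\delta\le v_N\le w)\,dw\le C\pi_j .
\]
The last step holds because the values of $N$ in this event differ by a factor of at most $1+\delta$. \eop

\section{The negative binomial sample size}

From now on $m\ge1$, and $N$ is Poisson with random mean $\Lambda=mV$. This is the classical representation of the negative binomial law \cite{Fi}:
\[
\PP(N=n)=\frac{\Gamma(r+n)}{\Gamma(r)\,n!}\Big(\frac r{r+m}\Big)^r\Big(\frac m{r+m}\Big)^n,\qquad\E N=m .
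\]
The error will be measured by $\psi_r(\varepsilon)=\E\min\{1,\varepsilon/\sqrt V\}$. This function is increasing, and $\psi_r(a\varepsilon)\le a\psi_r(\varepsilon)$ for $a\ge1$. For $\varepsilon\le1$, up to constants depending on $r$,
\[
\psi_r(\varepsilon)\asymp\begin{cases}\varepsilon,&r>1/2,\\ \varepsilon\log(e/\varepsilon),&r=1/2,\\ \varepsilon^{2r},&r<1/2.\end{cases}
\]

\begin{theorem}\label{t3}
If $\delta_n=\min\{1,\beta/\sqrt n\}$ with $\beta\ge1$, then
$\Delta(\sqrt m\,T_N,G/\sqrt V)\le C_r\psi_r(\beta/\sqrt m)$.
\end{theorem}

\pf Apply Theorem~\ref{t1} with all $j\ge0$. For $n\ge1$ we have $\PP(N=n)\le C_rn^{r-1}m^{-r}e^{-c_rn/m}$. Since $2^j\delta_{2^j}\ge1$,
\[
\sum_j\pi_j\le C_r\sum_j\min\{1,\beta2^{-j/2}\}\,(2^j/m)^re^{-c_r2^j/m}\le C_r\psi_r(\beta/\sqrt m),
\]
by comparison with an integral. Also $\PP(N=0)\le\kappa$.

To bound $\kappa$, let $a=\min\{r,1/2\}$. The density of $\Lambda$ is at most $C_rm^{-a}\lambda^{a-1}$. So its distribution function $H$ satisfies $|H(x)-H(y)|\le C_rm^{-a}|x^a-y^a|$. If $\Gamma_k$ is a sum of $k$ independent standard exponentials, then $\PP(N\le x)=\E H(\Gamma_k)$ for $k-1\le x<k$. Moreover,
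\[
\E|\Gamma_k^a-x^a|\le1+k^{a-1}\E|\Gamma_k-k|\le2 .
\]
Thus $\kappa\le C_rm^{-a}\le C_r\psi_r(\beta/\sqrt m)$. \eop

The normalization in \cite{VP} is $\sqrt{m+r}$ instead of $\sqrt m$. This changes $\kappa$ by at most $C_r/m$ and leaves the bound intact.

\section{Application to random summation}

Let $X_1,X_2,\dots$ be i.i.d.\ in $\R^d$, with mean zero and covariance $I$. Any nonsingular covariance reduces to this case, since $\Delta$ is affine invariant. Put $S_n=X_1+\dots+X_n$ and $T_n=S_n/n$. A bound $|X_1|\le B$ forces $B^2\ge d$.

\begin{theorem}\label{t4}
If $|X_1|\le B$, then
\[
\Delta\big(\sqrt m\,T_N,\,G/\sqrt V\big)\le C_r\,\psi_r\Big(B\sqrt{\log(ed)/m}\Big).
\]
Conversely, for all $r>0$, $d\ge1$, $B^2\ge2d$ and $m\ge1$, there is such a law for which the left side is at least $c_r\psi_r(B\sqrt{\log(ed)/m})$.
\end{theorem}

\pf The upper bound is Theorem~\ref{t3} with $\beta=B\sqrt L$. For the lower bound, write $\Delta$ for the left side and $e_j$ for the coordinate vectors.

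\emph{An atom.} Let $X_1=\pm Be_j$ with probability $1/(2B^2)$ for each sign and each $j$, and $X_1=0$ otherwise. Given $\Lambda=\lambda$, the first coordinate of $S_N$ is $B(P-P')$, where $P,P'$ are independent Poisson variables of mean $\lambda/(2B^2)$. The Chebyshev and Cauchy--Schwarz inequalities give $\PP(P=P')\ge c\min\{1,B/\sqrt\lambda\}$. The hyperplane $\{x_1=0\}$ has Student measure zero, so $\Delta\ge c\,\psi_r(B/\sqrt m)$.

\emph{Reduction.} Put $\varepsilon_k=B\sqrt{(\log k)/m}$. Below we choose a large $k_0$ and a small $\varepsilon_*\le1$, both depending only on $r$. If $d\le k_0$ or $\varepsilon_{k_0}>\varepsilon_*$, the atom proves the claim. Otherwise let $k$ be the largest integer in $[k_0,d-1]$ with $\varepsilon_k\le\varepsilon_*$. Then $\varepsilon_k\ge c\min\{\varepsilon_*,B\sqrt{L/m}\}$. It therefore suffices to prove $\Delta\ge c_r\psi_r(\varepsilon_k)$.

For each $j\le d$, let $X_1=Be_j$ with probability $1/(B^2+d)$, and $X_1=-(d/B)e_j$ with probability $B^2/(d(B^2+d))$. This law is centered, isotropic and bounded by $B$. Given $\Lambda=\lambda$, the coordinates $U_j$ of $S_N/\sqrt\lambda$ are i.i.d.\ compound Poisson. They have mean $0$, variance $1$, and jumps of size at most $h=B/\sqrt\lambda$. Their third cumulant is $\kappa_3=(B-d/B)/\sqrt\lambda\in[h/2,h]$. We exploit the effect of skewness on maxima, as is done for rectangles in \cite{CCK}.

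\emph{The case $r\ge1/2$.} Let $t=\sqrt{2\log k}$ and consider the convex cones
\[
K_\pm=\{x:\max_{j\le k}(\pm x_j)\le tx_d\}.
\]
They have equal Student measure, and $\sqrt m\,T_N\in K_\pm$ exactly when $S_N\in K_\pm$. So $2\Delta\ge\E g(\Lambda)$, where
$g(\lambda)=\PP(S_N\in K_-\mid\Lambda=\lambda)-\PP(S_N\in K_+\mid\Lambda=\lambda)$.
We claim that there are absolute constants $c,h_0>0$ such that, for $k_0$ large,
\begin{equation}\label{gap}
g(\lambda)\ge c\,ht\qquad\text{whenever }ht\le h_0 .
\end{equation}

Let $F_\pm(y)=\PP(\pm U_1\le y)$. The Berry--Esseen theorem gives $|F_\pm-\Phi|\le Ch$. Applying it to $U_d$,
\begin{equation}\label{gi}
g(\lambda)=\int\big(F_-(y)^k-F_+(y)^k\big)\,\varphi(y/t)\,\frac{dy}t+O(h).
\end{equation}
We also need Cram\'er's formula, with absolute constants: for $1\le y\le c/h$,
\begin{equation}\label{cr}
1-F_\pm(y)=(1-\Phi(y))\exp\big(\pm\kappa_3y^3/6+O(h^2y^4+hy)\big).
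\end{equation}
To verify it, note that $\pm U_1$ has cumulant function $\mathcal K(s)=s^2/2\pm\kappa_3s^3/6+O(h^2s^4)$ for $|s|\le1/h$. Choose $s$ with $\mathcal K'(s)=y$. Then
\[
\mathcal K(s)-sy=-y^2/2\pm\kappa_3y^3/6+O(h^2y^4),\qquad z:=s\sqrt{\mathcal K''(s)}=y(1+O(hy)).
\]
The law tilted by $s$ is compound Poisson with the same jump bound. Applying Berry--Esseen to it gives
$1-F_\pm(y)=e^{\mathcal K(s)-sy}[e^{z^2/2}(1-\Phi(z))+O(h)]$.
The bracket equals $e^{y^2/2}(1-\Phi(y))(1+O(hy))$, which proves (\ref{cr}).

By (\ref{cr}), there are absolute $y_0$ and $c_1$ such that $F_-\ge F_+$ on $[y_0,c_1/h]$. For $y\le y_0$ we have $|F_-^k-F_+^k|\le Chk(1-c)^{k-1}\le Ch$. The range $y>c_1/h$ contributes at most $C(ht)^2$ to (\ref{gi}) in absolute value.

For large $k_0$ and small $h_0$, the interval $[t/2,3t]$ lies in $[y_0,c_1/h]$. Let $\eta=c_2ht^2\le t/4$, with $c_2$ a small absolute constant. For $t/2\le y\le2t$, (\ref{cr}) gives
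\[
\log\frac{1-F_+(y+\eta)}{1-F_-(y)}\ge\frac{ht^3}{48}-C(\eta t+h^2t^4+ht)\ge0 .
\]
Thus $F_-(y)\ge F_+(y+\eta)$ on this interval, and
\[
\int_{t/2}^{2t}(F_-^k-F_+^k)\,dy\ge\eta\big(F_+(2t)^k-F_+(3t/4)^k\big)\ge\eta/2 .
\]
The last inequality holds because (\ref{cr}) gives $1-F_+(2t)\le k^{-2}$ and $1-F_+(3t/4)\ge k^{-3/4}$. Altogether $g(\lambda)\ge c\,ht-Ch-C(ht)^2$, and (\ref{gap}) follows.

At $\lambda=mV$ we have $ht=\sqrt2\,\varepsilon_k/\sqrt V$. Using $g\ge-1$ where (\ref{gap}) does not apply,
\[
2\Delta\ge c\,\psi_r(\varepsilon_k)-C\,\PP(V\le C\varepsilon_k^2)\ge c\,\psi_r(\varepsilon_k)-C_r\varepsilon_k^{2r}.
\]
For $r\ge1/2$ we have $\varepsilon^{2r}=o(\psi_r(\varepsilon))$ as $\varepsilon\to0$. A small $\varepsilon_*$ completes this case.

\emph{The case $r<1/2$.} Let $\theta>0$ be small, and then let $k_0$ be large in terms of $\theta$. Put $\lambda_1=\theta B^2\log k$. The event $\lambda_1\le\Lambda\le2\lambda_1$ has probability at least $c_r(\theta\varepsilon_k^2)^r$. Condition on a value of $\Lambda$ in this range.

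Each coordinate of $S_N$ has the form $BP-P''$. Here $P$ is Poisson with mean $\nu\in[\frac12\theta\log k,\,2\theta\log k]$, and $P''\ge0$ is independent of $P$ with mean $B\nu$. For $n_1=\lceil\theta^{1/4}\log k\rceil$,
\[
\PP(P=n_1)\ge e^{-\nu}(\nu/n_1)^{n_1}\ge k^{-1/2},\qquad\PP(P''>Bn_1/2)\le2\nu/n_1\le1/2 .
\]
So, with probability at least $3/4$, one of the first $k$ coordinates of $S_N$ is at least $Bn_1/2$. Also $N\le8\lambda_1$ with probability at least $3/4$. When both occur, that coordinate of $\sqrt m\,T_N$ is at least $a=\theta^{-3/4}\sqrt m/(16B)$. On the other hand,
\[
\PP\big(\max_{j\le k}G_j/\sqrt V\ge a\big)\le C_ra^{-2r}\,\E\max_{j\le k}|G_j|^{2r}\le C_r(\theta^{3/2}\varepsilon_k^2)^r .
\]
The convex set $\{x:\max_{j\le k}x_j<a\}$ therefore gives $\Delta\ge(c_r-C_r\theta^{r/2})(\theta\varepsilon_k^2)^r$. Choosing $\theta$ small in terms of $r$ finishes the proof. \eop

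Unbounded data can be handled by truncation. For any level $B$, let $b=\PP(|X_1|>B)$, and let $\xi_i$ be the centered version of $X_i\one_{\{|X_i|\le B\}}/\sqrt n$. The mean of $X_1\one_{\{|X_1|\le B\}}$ has norm at most $\sqrt b$, and no observation is truncated with probability at least $1-nb$. Hence $\sqrt n\,T_n$ is $\delta$-linear with
\[
\delta=\min\Big\{1,\ 2B\sqrt{L/n}+2\sqrt{nb}+\big\|\E X_1X_1^t\one_{\{|X_1|>B\}}\big\|\Big\},
\]
and Theorems~\ref{t1} and~\ref{t2} apply.

\section{Conclusions}

The $q$-Gaussian central limit theorem of \cite{VP} holds uniformly over convex sets, with a worst-case error whose order in the sample size, the dimension and the size of the data is now determined for every $r>0$. For data bounded by $B\asymp\sqrt d$, with $B^2\ge2d$, the worst-case error tends to zero exactly when $m/(d\log(ed))\to\infty$. With a fixed sample size, the Gaussian limit requires $m/d^2\to\infty$ \cite{Zh}. Between these two scales the power-law approximation is valid for all such data, although the Gaussian approximation from which it is usually derived can fail. We have not computed the constants, and the independence of the sample size from the data is used throughout.

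\end{document}
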